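\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper,margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Mean width of sections of the cube]{On the Mean Width of Sections of the Cube and on Gaussian Sums of Unit Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest mean width of a $k$-dimensional central section of the $n$-dimensional cube, for all $k$ and $n$. The only maximisers are the boxes obtained by splitting the coordinates into $k$ groups of sizes as equal as possible. Equivalently, among all $k$-dimensional normed spaces, $\ell_1^k$ maximises the expected norm of a Gaussian sum of $n$ unit vectors. The proof corrects the usual decomposition of a Gaussian vector by a nonlinear term taken from the orthogonal complement of the subspace.
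\end{abstract}
\maketitle

\section{Introduction}

Finding the extremal sections of the cube $B_\infty^n=[-1,1]^n$ is one of the basic problems of geometric tomography; the survey \cite{NT} describes its history and its connections with probability. Vaaler \cite{V} proved that coordinate subspaces give the central sections of least volume. In the other direction, Ball \cite{Ba1,Ba2} proved that every $k$-dimensional linear subspace $H$ of $\R^n$ satisfies
\begin{equation}\label{eq:Ball}
\mathrm{vol}_k(B_\infty^n\cap H)\le 2^k\min\left\{\left(\frac nk\right)^{k/2},\,2^{(n-k)/2}\right\}.
\end{equation}
The first bound is attained when $k$ divides $n$ and the second when $k\ge n/2$. For the remaining pairs $(n,k)$ we refer to \cite{IT} and to the recent preprint \cite{Ky}.

The equality cases in \eqref{eq:Ball} have a common description. Write
\[
n=mk+r,\qquad m\ge1,\quad 0\le r<k.
\]
A partition $I_1,\dots,I_k$ of $\{1,\dots,n\}$ is \emph{balanced} if each part has $m$ or $m+1$ elements. A subspace is \emph{balanced} if it is spanned by $k$ vectors $\sum_{i\in I_a}\pm e_i$, $1\le a\le k$, for such a partition. It meets the cube in a box with edges of lengths $2\sqrt{|I_a|}$.

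It is natural to ask whether the same subspaces are extremal for the other intrinsic volumes. K\"onig and Koldobsky \cite{KK}, answering a question of Pe\l czy\'nski, showed that they maximise the surface area of hyperplane sections. Here we consider the first intrinsic volume $V_1$, which is a multiple of the mean width. Gaussian averages on sections of $\ell_p^n$-balls were studied in \cite{BGMN}. The closest result to ours is the estimate
\begin{equation}\label{eq:AB}
V_1(B_\infty^n\cap H)\le 2\sum_{i=1}^n|P_He_i|\le 2\sqrt{nk},
\end{equation}
which is a case of a theorem of Alonso-Guti\'errez and Brazitikos \cite{AB} on bodies in John's position. It is the counterpart of the first bound in \eqref{eq:Ball}, and the right-hand side is attained only when $k$ divides $n$. To our knowledge the maximum was not known in any other case, apart from $(n,k)=(3,2)$, where $V_1$ is half the perimeter. In particular, Ball's theorem on hyperplane sections had no counterpart for the mean width.

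We solve this problem for all $n$ and $k$. We prove in Theorem \ref{thm:cube} that
\begin{equation}\label{eq:main}
V_1(B_\infty^n\cap H)\le 2\left((k-r)\sqrt m+r\sqrt{m+1}\right),
\end{equation}
with equality exactly for balanced subspaces. Thus, among central hyperplane sections, the mean width is largest for the normal vector $(1,1,0,\dots,0)$. We derive \eqref{eq:main} from a statement about normed spaces (Theorem \ref{thm:normed}): if $x_1,\dots,x_n$ lie in the unit ball of a $k$-dimensional normed space and $g_1,\dots,g_n$ are independent standard Gaussian variables, then
\[
\E\Big\|\sum_{i=1}^ng_ix_i\Big\|\le\sqrt{\frac2\pi}\left((k-r)\sqrt m+r\sqrt{m+1}\right).
\]
The intrinsic volumes of intermediate order are not treated here.

Let us describe the argument. As in \cite{Ba2}, an induction disposes of the case in which some $|P_He_i|$ is small. In the remaining case \eqref{eq:AB} is not strong enough, because it depends only on the lengths of the vectors $P_He_i$. It comes from writing a Gaussian vector in $H$ as a combination of these vectors with the least squares coefficients. Any element of $H^\perp$ may be added to the coefficients, and we add one that depends nonlinearly on the Gaussian vector. This resembles the one-step estimators of robust regression \cite{Bi}. It yields a gain for every pair of vectors $P_He_i,P_He_j$ that are neither parallel nor orthogonal. An integrality argument then shows that there are enough such pairs to pay for the difference between \eqref{eq:AB} and \eqref{eq:main}.

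Section \ref{sec:prelim} collects the standard facts that we use, and Section \ref{sec:setting} fixes the notation. The nonlinear correction is carried out in Section \ref{sec:correction}. The main results are proved in Section \ref{sec:main}. Some estimates for three explicit functions of one variable are verified in the Appendix.

\section{Preliminaries}\label{sec:prelim}

All spaces are real. We write $|\cdot|$ for the Euclidean norm and $\varphi$ for the standard Gaussian density on $\R$. The letters $g,g_1,g_2,\dots$ stand for independent standard Gaussian variables, and
\[
\mu=\E|g|=2\varphi(0)=\sqrt{2/\pi}.
\]

\subsection{The mean width}
Let $K$ be a convex body in a Euclidean space $H$, with support function $h_K$, and let $\xi$ be a standard Gaussian vector in $H$. Then
\begin{equation}\label{eq:V1}
V_1(K)=\sqrt{2\pi}\,\E h_K(\xi).
\end{equation}
By integration in polar coordinates, this is the mean width of $K$ times a constant depending only on $\dim H$. The first intrinsic volume of a box is the sum of the lengths of the edges at one vertex. See \cite{Sch} for background.

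\subsection{Decompositions of the identity}\label{subsec:dec}
If $x_1,\dots,x_n$ span a $k$-dimensional vector space, there is a unique inner product on that space for which
\begin{equation}\label{eq:dec}
\sum_{i=1}^nx_i\otimes x_i=\Id.
\end{equation}
For this inner product, $\sum_ig_ix_i$ is a standard Gaussian vector. The Gram matrix $P=(\langle x_i,x_j\rangle)_{i,j}$ is an orthogonal projection of rank $k$ on $\R^n$. Hence $\sum_iP_{ii}=k$ and
\begin{equation}\label{eq:gram}
\sum_{j\ne i}P_{ij}^2=P_{ii}(1-P_{ii}),\qquad P_{ij}^2\le(1-P_{ii})(1-P_{jj})\quad(i\ne j).
\end{equation}
The inequality holds because the complementary projection $\Id-P$ is positive semidefinite.

\subsection{Functions of Gaussian variables}
If $U,U'$ are centred and jointly Gaussian, with correlation coefficient $\rho$, then Sheppard's formula gives
\begin{equation}\label{eq:sheppard}
\E\sgn U\sgn U'=\frac2\pi\arcsin\rho.
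\end{equation}
We also need the following standard inequality of Bessel type.

\begin{lemma}\label{lem:bessel}
Let $w_j$ be finitely many unit vectors and let $\omega_j>0$ satisfy $\sum_j\omega_jw_j\otimes w_j\le L\,\Id$. Let $\xi$ be a standard Gaussian vector. If $\E f_j(g)=0$ and $\E f_j(g)^2<\infty$ for all $j$, then
\[
\E\Big(\sum_jf_j(\langle\xi,w_j\rangle)\Big)^2\le L\sum_j\frac{\E f_j(g)^2}{\omega_j}.
\]
\end{lemma}

\begin{proof}
Expand $f_j=\sum_{l\ge1}f_{jl}H_l$ in orthonormal Hermite polynomials. The left-hand side equals $\sum_{l\ge1}\sum_{i,j}f_{il}f_{jl}\langle w_i,w_j\rangle^l$. Let $M_l$ be the matrix with entries $\sqrt{\omega_i\omega_j}\langle w_i,w_j\rangle^l$. The hypothesis says that $L\,\Id-M_1$ is positive semidefinite. Its entrywise product with the positive semidefinite matrix $(\langle w_i,w_j\rangle^{l-1})_{i,j}$ is $L\,\Id-M_l$. So $M_l\le L\,\Id$ by Schur's product theorem. Apply this to the vector $(f_{jl}/\sqrt{\omega_j})_j$ and sum over $l$.
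\end{proof}

\section{General setting}\label{sec:setting}

Fix an integer $m\ge1$ and put
\[
\alpha=\sqrt{m+1}-\sqrt m,\qquad \beta=\sqrt m-m\alpha=\alpha\sqrt{m(m+1)}>0.
\]
The line $N\mapsto\alpha N+\beta$ meets the graph of $\sqrt N$ at $m$ and $m+1$. By strict concavity,
\begin{equation}\label{eq:chord}
\sqrt N\le\alpha N+\beta\qquad\text{for every integer }N\ge0,
\end{equation}
with equality only for $N\in\{m,m+1\}$. If $n=mk+r$, then $\alpha n+\beta k=(k-r)\sqrt m+r\sqrt{m+1}$.

Let $x_1,\dots,x_n$ be vectors of norm at most $1$ that span a $k$-dimensional normed space $(X,\|\cdot\|)$. We equip $X$ with the inner product for which \eqref{eq:dec} holds, and set
\[
\xi=\sum_{i=1}^ng_ix_i,\qquad W=\mu^{-1}\E\|\xi\|,
\]
\[
s_i=|x_i|,\qquad c_i=s_i^2,\qquad d_i=1-c_i,\qquad \varepsilon_i=s_i-\alpha-\beta c_i.
\]
Since $\sum_ic_i=k$,
\begin{equation}\label{eq:excess}
\sum_is_i=\alpha n+\beta k+\sum_i\varepsilon_i.
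\end{equation}
For nonzero vectors we write $u_i=x_i/s_i$ and $p_{ij}=\langle u_i,u_j\rangle^2$. If all the $x_i$ are nonzero, then
\begin{equation}\label{eq:basic}
\|u_i\|\le\frac1{s_i},\qquad\sum_jc_ju_j\otimes u_j=\Id,\qquad\sum_jc_jp_{ij}=1,\qquad\sum_{j\ne i}c_jp_{ij}=d_i.
\end{equation}

Our estimates involve three nonnegative functions of $p\in(0,1)$, extended by continuity to $[0,1]$. With $t=1-p$ and $y=3t/(1+3t)$, they are
\begin{align*}
A(p)&=\frac1{1-p}\left(\frac{\pi}{3\sqrt3}-\frac{\arcsin(\sqrt{3p}/2)}{\sqrt{3p}}\right),\\
B(p)&=\frac1p\left(\frac1{\sqrt{4-3p}}-\frac12\right)^2,\qquad\qquad C(p)=\frac{\arcsin y-y}{t(1+2t)}.
\end{align*}
We use only the following properties, which are proved in the Appendix.

\begin{lemma}\label{lem:numerics}
On $[0,1]$ we have
\begin{enumerate}
\item[(a)] $B\le 1/4$ and $C\le0.048$;
\item[(b)] $A-C/2\ge0.087$;
\item[(c)] $A-0.462B-0.85C\ge0.0725$.
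\end{enumerate}
\end{lemma}

\section{A nonlinear correction from the orthogonal complement}\label{sec:correction}

The identity $\xi=\sum_ic_i\langle\xi,u_i\rangle u_i$ and the triangle inequality give $W\le\sum_is_i$, which is \eqref{eq:AB}. In this section we improve on this bound. For $\lambda,c\in(0,1]$ and $d=1-c$, define
\[
\Gamma_\lambda(c,p)=\lambda A(p)-\frac{\lambda^2}{2(1-\lambda d)}\left(d\,B(p)+\Big(1+\frac d3\Big)C(p)\right).
\]

\begin{proposition}\label{prop:gain}
Suppose that all the $x_i$ are nonzero. For every $\lambda\in(0,1]$,
\[
W\le\sum_is_i-\sum_{i,j}s_ic_j\,p_{ij}(1-p_{ij})\,\Gamma_\lambda(c_i,p_{ij}).
\]
\end{proposition}

The correction is built from the odd function
\[
\sigma(x)=\int_0^xe^{-3v^2/2}\,dv=\sqrt{\frac\pi6}\;\E\sgn\Big(x+\frac g{\sqrt3}\Big).
\]
Note that $0<\sigma'\le1$. If $G,G'$ are standard and jointly Gaussian with correlation $\rho$, the second expression and \eqref{eq:sheppard} give
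\begin{equation}\label{eq:kappa}
\E\,\sigma(G')\sgn G=\mu\,\kappa(\rho),\qquad\text{where }\kappa(\rho)=\frac1{\sqrt3}\arcsin\frac{\sqrt3\rho}2.
\end{equation}
For $0<\tau\le1$, put $t=\tau^2$ and $y=3t/(1+3t)$. Then \eqref{eq:sheppard} gives $\E\sigma(\tau g)^2=\frac13\arcsin y$, and Gaussian integration by parts gives $\E g\sigma(\tau g)=\tau/\sqrt{1+3t}$. Hence
\begin{equation}\label{eq:split}
\sigma(\tau x)=\frac{\tau x}{\sqrt{1+3t}}+f_\tau(x),\qquad \E f_\tau(g)=\E gf_\tau(g)=0,\qquad\E f_\tau(g)^2=\frac{\arcsin y-y}3.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:gain}]
Let $G_j=\langle\xi,u_j\rangle$ and $\zeta=\sum_jc_j\sigma(G_j)u_j$, and define
\[
R_i=G_i-\lambda\big(\sigma(G_i)-\langle\zeta,u_i\rangle\big).
\]
By \eqref{eq:basic}, $\sum_ic_iR_iu_i=\xi-\lambda(\zeta-\zeta)=\xi$. In other words, the correction made to the coefficients of the $x_i$ lies in the kernel of $P$. Therefore $\|\xi\|\le\sum_is_i|R_i|$, and it suffices to prove that for each $i$
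\begin{equation}\label{eq:onei}
\mu^{-1}\E|R_i|\le1-\sum_jc_j\,p_{ij}(1-p_{ij})\,\Gamma_\lambda(c_i,p_{ij}).
\end{equation}

Fix $i$ and abbreviate
\[
d=d_i,\qquad\rho_j=\langle u_i,u_j\rangle,\qquad p_j=\rho_j^2,\qquad t_j=1-p_j,\qquad\tau_j=\sqrt{t_j}.
\]
Let $J=\{j:p_j<1\}$. For $j\in J$ write $u_j=\rho_ju_i+\tau_jw_j$, where $w_j$ is a unit vector in $u_i^\perp$. For $j\notin J$ put $w_j=0$. From \eqref{eq:basic} we obtain
\begin{equation}\label{eq:transversal}
\sum_{j\in J}c_jp_j\le d,\qquad\sum_{j\in J}c_j\rho_j\tau_jw_j=0,\qquad\sum_{j\in J}c_jt_j\,w_j\otimes w_j=\Id_{u_i^\perp}.
\end{equation}

We first compare $|R_i|$ with $R_i\sgn G_i$. Condition on the component of $\xi$ in $u_i^\perp$, which is independent of $G_i$. As a function of $x=G_i$, the variable $R_i$ is
\[
R(x)=x-\lambda d\,\sigma(x)+\lambda\sum_{j\ne i}c_j\rho_j\,\sigma\big(\rho_jx+\tau_j\langle\xi,w_j\rangle\big).
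\]
Each term of the sum is nondecreasing in $x$, so $R'\ge1-\lambda d>0$. Moreover,
\[
R(0)=\lambda Y,\qquad\text{where }Y=\sum_{j\in J}c_j\rho_j\,\sigma(\tau_j\langle\xi,w_j\rangle).
\]
Thus $R(x)\sgn x$ can be negative on only one side of the origin, and there its negative part is at most $(\lambda|Y|-(1-\lambda d)|x|)_+$. Using $|R|=R\sgn x+2(R\sgn x)_-$ and $\varphi\le\mu/2$, we get
\begin{equation}\label{eq:taylor}
\E|R_i|\le\E R_i\sgn G_i+\mu\,\frac{\lambda^2\,\E Y^2}{2(1-\lambda d)}.
\end{equation}

The first term can be computed exactly. By \eqref{eq:kappa} and $\sum_jc_jp_j=1$,
\begin{equation}\label{eq:first}
\mu^{-1}\E R_i\sgn G_i=1-\lambda\kappa(1)+\lambda\sum_jc_j\rho_j\kappa(\rho_j)=1-\lambda\sum_jc_jp_jt_jA(p_j).
\end{equation}

It remains to bound $\E Y^2$. Since $1+3t_j=4-3p_j$, \eqref{eq:split} gives $Y=\langle\xi,w\rangle+Z$, where
\[
w=\sum_{j\in J}\frac{c_j\rho_j\tau_j}{\sqrt{4-3p_j}}\,w_j,\qquad Z=\sum_{j\in J}c_j\rho_j\,f_{\tau_j}(\langle\xi,w_j\rangle).
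\]
The variable $Z$ is uncorrelated with every linear function of $\xi$, so $\E Y^2=|w|^2+\E Z^2$. The second relation in \eqref{eq:transversal} allows us to subtract $1/2$ from each factor $1/\sqrt{4-3p_j}$ in $w$. The triangle and Cauchy--Schwarz inequalities then give
\begin{equation}\label{eq:linear}
|w|^2\le\Big(\sum_{j\in J}c_jp_j\Big)\sum_{j\in J}c_jt_j\Big(\frac1{\sqrt{4-3p_j}}-\frac12\Big)^2\le d\sum_jc_jp_jt_jB(p_j).
\end{equation}
For $Z$ we apply Lemma \ref{lem:bessel} with the weights $\omega_j=c_j(t_j+p_j/3)=c_j(1+2t_j)/3$. By \eqref{eq:transversal} we may take $L=1+d/3$. Together with \eqref{eq:split}, this yields
\begin{equation}\label{eq:nonlinear}
\E Z^2\le\Big(1+\frac d3\Big)\sum_{j\in J}\frac{3c_jp_j\,\E f_{\tau_j}(g)^2}{1+2t_j}=\Big(1+\frac d3\Big)\sum_jc_jp_jt_jC(p_j).
\end{equation}
Substituting \eqref{eq:first}, \eqref{eq:linear} and \eqref{eq:nonlinear} into \eqref{eq:taylor} proves \eqref{eq:onei}.
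\end{proof}

\section{Sharp estimates}\label{sec:main}

\subsection{Gaussian sums of unit vectors}
The main result of this subsection is the following.

\begin{theorem}\label{thm:normed}
Let $X$ be a normed space of dimension $k\ge1$ and let $n=mk+r$, with $m\ge1$ and $0\le r<k$. If $x_1,\dots,x_n$ lie in the unit ball of $X$, then
\[
\E\Big\|\sum_{i=1}^ng_ix_i\Big\|\le\sqrt{\frac2\pi}\left((k-r)\sqrt m+r\sqrt{m+1}\right).
\]
Equality holds if and only if there are a balanced partition $I_1,\dots,I_k$ and a basis $y_1,\dots,y_k$ of $X$ such that $x_i=\pm y_a$ for $i\in I_a$ and $\|\sum_at_ay_a\|=\sum_a|t_a|$ for all $t\in\R^k$.
\end{theorem}

We keep the notation of Section \ref{sec:setting}. In the next three lemmas, $m$ is not assumed to be related to $n$ and $k$. The first one shows that a short vector can be removed at a cost smaller than $\alpha$.

\begin{lemma}\label{lem:removal}
If $c_i<1/(m+1)$, then $W<\mu^{-1}\E\|\sum_{j\ne i}g_jx_j\|+\alpha$.
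\end{lemma}

\begin{proof}
This is clear if $c_i=0$. Otherwise, $\sum_{j\ne i}g_jx_j$ has covariance $\Id-c_iu_i\otimes u_i$, so it has the same law as $\xi-(1-\sqrt{d_i})\langle\xi,u_i\rangle u_i$. Since $\|u_i\|\le1/s_i$, the triangle inequality gives
\[
W-\mu^{-1}\E\Big\|\sum_{j\ne i}g_jx_j\Big\|\le\frac{1-\sqrt{d_i}}{s_i}=\frac1{\sqrt{1/c_i}+\sqrt{1/c_i-1}}<\frac1{\sqrt{m+1}+\sqrt m}=\alpha.\qedhere
\]
\end{proof}

The second lemma is the integrality argument. It bounds the last term in \eqref{eq:excess} by the quantity that appears in Proposition \ref{prop:gain}.

\begin{lemma}\label{lem:integrality}
Suppose that all the $x_i$ are nonzero, and let $\gamma\in(0,1)$ satisfy $2\gamma-\gamma^2\ge\alpha^2$. Then
\[
\sum_i\varepsilon_i\le\gamma\sum_{i,j}s_ic_j\,p_{ij}(1-p_{ij}).
\]
\end{lemma}

\begin{proof}
Fix $j$ and put $q_i=p_{ij}$, so that $\sum_ic_iq_i=1$. Let $N$ be a sum of independent Bernoulli variables with means $q_1,\dots,q_n$. For $v\in[0,1]$ we have $(1-\gamma v)^2\le1-(2\gamma-\gamma^2)v\le1-\alpha^2v$. By the Cauchy--Schwarz inequality and \eqref{eq:chord},
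\begin{align*}
\Big(\sum_is_iq_i\big(1-\gamma(1-q_i)\big)\Big)^2&\le\sum_iq_i\big(1-\gamma(1-q_i)\big)^2\le\E N-\alpha^2\Var N\\
&\le\E(\alpha N+\beta)^2-\alpha^2\Var N=(\alpha\,\E N+\beta)^2.
\end{align*}
As $\alpha\,\E N+\beta=\sum_iq_i(\alpha+\beta c_i)$, taking square roots gives
\[
\sum_ip_{ij}\varepsilon_i\le\gamma\sum_is_i\,p_{ij}(1-p_{ij}).
\]
Multiply by $c_j$, sum over $j$, and use $\sum_jc_jp_{ij}=1$.
\end{proof}

We can now treat the case in which no vector is short.

\begin{lemma}\label{lem:long}
If $c_i\ge1/(m+1)$ for all $i$, then $W\le\alpha n+\beta k$. The inequality is strict unless $p_{ij}\in\{0,1\}$ for all $i,j$.
\end{lemma}

\begin{proof}
Suppose first that $m\ge2$. Take $\lambda=0.48(m+1)/m$. Then $\lambda\le0.72$ and $\lambda d_i\le0.48$, so
\[
\frac{\lambda d_i}{2(1-\lambda d_i)}\le\frac{0.48}{1.04}<0.462,\qquad\frac{\lambda(1+d_i/3)}{2(1-\lambda d_i)}\le\frac{0.88}{1.04}<0.85.
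\]
By Lemma \ref{lem:numerics}(c), $\Gamma_\lambda(c_i,p)\ge0.0725\lambda=0.0348(m+1)/m$ for all $i$ and $p$.

If $m=2$, this lower bound is $0.0522$. We take $\gamma=0.052$, for which
\[
2\gamma-\gamma^2>0.1012>5-2\sqrt6=\alpha^2.
\]
If $m\ge3$, we take $\gamma=0.034(m+1)/m<0.05$, for which
\[
2\gamma-\gamma^2>1.95\gamma>\frac1{4m}>\alpha^2.
\]
In both cases $\gamma<0.0725\lambda$. Proposition \ref{prop:gain}, \eqref{eq:excess} and Lemma \ref{lem:integrality} give
\[
W\le\alpha n+\beta k-(0.0725\lambda-\gamma)\sum_{i,j}s_ic_j\,p_{ij}(1-p_{ij}),
\]
and both assertions follow.

Now suppose that $m=1$. Here we take $\lambda=1$, and use the complementary projection in place of Lemma \ref{lem:integrality}. Put $z_i=d_i/c_i\in[0,1]$, so that $1/s_i=\sqrt{1+z_i}$. We have
\[
\Gamma_1(c_i,\cdot)=(1-z_i)\Big(A-\frac C2\Big)+z_i\Big(A-\frac B2-\frac{7C}6\Big).
\]
By Lemma \ref{lem:numerics}, the first bracket is at least $0.087$, and the second is at least
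\[
0.0725-\frac{0.038}4-\frac{19}{60}\cdot0.048=0.0478.
\]
The function $(0.087-0.0392z)\sqrt{1+z}$ is concave on $[0,1]$ and exceeds $0.067$ at $z=1$. Hence $\Gamma_1(c_i,p)/s_i\ge0.087-0.02z_i$. Write $z_{ij}=(z_i+z_j)/2$ and recall that $P_{ij}^2=c_ic_jp_{ij}$. After symmetrising in $i$ and $j$, Proposition \ref{prop:gain} becomes
\begin{equation}\label{eq:m1gain}
W\le\sum_is_i-\sum_{i\ne j}P_{ij}^2(1-p_{ij})(0.087-0.02z_{ij}).
\end{equation}

Next we estimate $\varepsilon_i$. With $b=1/\sqrt2$ we have $\alpha=b/(1+b)$ and $\beta=1/(1+b)$, so
\[
\varepsilon_i=\frac{(1-s_i)(s_i-b)}{1+b}=\frac{c_id_i(1-z_i)}{2(1+b)(1+s_i)(s_i+b)}.
\]
The weighted arithmetic-geometric mean inequality gives
\[
(1+s)(s+b)=s^2+(1+b)s+b\ge2(1+b)s^{2\eta},\qquad\eta=\frac{3+b}{4(1+b)}<0.543.
\]
Since $s_i^{-2\eta}=(1+z_i)^\eta\le1+\eta z_i$ and $1/(4(1+b)^2)<0.086$, it follows that
\[
\varepsilon_i\le c_id_iF(z_i),\qquad\text{where }F(z)=(1-z)(0.086+0.047z).
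\]
By the identity in \eqref{eq:gram} and the concavity of $F$,
\begin{equation}\label{eq:m1excess}
\sum_i\varepsilon_i\le\sum_{i\ne j}P_{ij}^2\,\frac{F(z_i)+F(z_j)}2\le\sum_{i\ne j}P_{ij}^2F(z_{ij}).
\end{equation}
The inequality in \eqref{eq:gram} says that $p_{ij}\le z_iz_j\le z_{ij}^2$ for $i\ne j$. Also, for $z\in[0,1]$,
\[
(1+z)(0.087-0.02z)\ge0.087+0.047z.
\]
Consequently,
\[
F(z_{ij})\le(1-p_{ij})\,\frac{0.086+0.047z_{ij}}{1+z_{ij}}\le(1-p_{ij})(0.087-0.02z_{ij}-0.0005).
\]
Combining this with \eqref{eq:excess}, \eqref{eq:m1gain} and \eqref{eq:m1excess}, we obtain
\[
W\le\alpha n+\beta k-0.0005\sum_{i\ne j}c_ic_j\,p_{ij}(1-p_{ij}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normed}]
Keep $m$ fixed. We show by induction on $n$ that any $n$ vectors of norm at most $1$ whose span has dimension $k$ satisfy $W\le\alpha n+\beta k$. This is trivial when $k=0$, and in particular when $n=0$. If some $c_i<1/(m+1)$, then Lemma \ref{lem:removal} and the induction hypothesis give $W<\alpha n+\beta k$. Otherwise Lemma \ref{lem:long} applies. Since $\beta>0$, the inequality of the theorem follows, and it is strict if the vectors do not span $X$.

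Suppose that equality holds. By the above, the vectors span $X$, they are nonzero, and any two of them are parallel or orthogonal. So there are an orthonormal basis $f_1,\dots,f_k$ and a partition $I_1,\dots,I_k$ with $u_i=\pm f_a$ for $i\in I_a$. By \eqref{eq:basic}, $\sum_{i\in I_a}c_i=1$. Therefore
\[
W\le\sum_a\|f_a\|\le\sum_a\min_{i\in I_a}\frac1{s_i}\le\sum_a\sqrt{|I_a|}\le\alpha n+\beta k,
\]
and all four inequalities are equalities. The last one shows that the partition is balanced. The middle two show that $x_i=\pm y_a$ for $i\in I_a$, where $y_a=f_a/\sqrt{|I_a|}$ has norm $1$. The first shows that $\|\sum_at_ay_a\|=\sum_a|t_a|$ for almost every $t$, and hence for every $t$. Conversely, such a configuration has $W=\sum_a\sqrt{|I_a|}=(k-r)\sqrt m+r\sqrt{m+1}$.
\end{proof}

\subsection{Sections of the cube}
We now deduce the geometric statement.

\begin{theorem}\label{thm:cube}
Let $1\le k\le n$ and write $n=mk+r$ with $0\le r<k$. Every $k$-dimensional linear subspace $H$ of $\R^n$ satisfies
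\[
V_1(B_\infty^n\cap H)\le2\left((k-r)\sqrt m+r\sqrt{m+1}\right),
\]
with equality if and only if $H$ is balanced.
\end{theorem}

\begin{proof}
Let $K=B_\infty^n\cap H$, and give $H$ the norm $h_K$. The vectors $x_i=P_He_i$ satisfy $h_K(x_i)\le1$, and \eqref{eq:dec} holds for the standard inner product. By \eqref{eq:V1}, $V_1(K)=2W$. The inequality thus follows from Theorem \ref{thm:normed}.

If equality holds, then $P_He_i=\pm y_a$ for $i\in I_a$, where the partition is balanced and $y_1,\dots,y_k$ is a basis of $H$. By \eqref{eq:dec}, the vectors $\sqrt{|I_a|}\,y_a$ are orthonormal. Hence
\[
y_a=\sum_i\langle y_a,P_He_i\rangle e_i=\frac1{|I_a|}\sum_{i\in I_a}\pm e_i,
\]
and $H$ is balanced. Conversely, a balanced subspace gives a box with edges of lengths $2\sqrt{|I_a|}$, for which equality holds.
\end{proof}

For $k\ge n/2$ we obtain the counterpart of the second bound in \eqref{eq:Ball}.

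\begin{corollary}
If $H$ is a linear subspace of $\R^n$ of dimension $k\ge n/2$, then
\[
V_1(B_\infty^n\cap H)\le2k+2(\sqrt2-1)(n-k),
\]
and the bound is attained. In particular, $V_1(B_\infty^n\cap a^\perp)\le2(n-2+\sqrt2)$ for $n\ge2$ and every unit vector $a\in\R^n$, with equality if and only if $a=(\pm e_i\pm e_j)/\sqrt2$ for some $i\ne j$.
\end{corollary}

\begin{remark}
By duality, $h_{B_\infty^n\cap H}(x)$ is the $\ell_1$-distance from $x\in\R^n$ to $H^\perp$. It is also the norm of $P_Hx$ with respect to the projection $P_HB_1^n$ of the cross-polytope. Theorem \ref{thm:cube} therefore gives the largest expected $\ell_1$-distance from a standard Gaussian vector to a subspace of codimension $k$, and the largest mean norm of a $k$-dimensional projection of $B_1^n$.
\end{remark}

\appendix

\section{Estimates for the functions $A$, $B$ and $C$}

\begin{proof}[Proof of Lemma \ref{lem:numerics}]
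By continuity we may assume that $0<p<1$. We begin with $C$. The function $\psi(y)=(\arcsin y-y)/y^3$ is increasing, because its Taylor coefficients are nonnegative, and
\[
\psi(3/7)<0.1822,\qquad\psi(3/5)<0.2014,\qquad\psi(2/3)<0.2129,\qquad\psi(3/4)<0.2325.
\]
With $t=1-p$ and $y=3t/(1+3t)\in(0,3/4)$, we can write
\begin{equation}\label{eq:Cforms}
C(p)=\frac{3y^2(1-y)\psi(y)}{3-2p}=\frac{9y^2(1-y)^2\psi(y)}{3-y}=t\cdot\frac{27y(1-y)^3\psi(y)}{3-y}.
\end{equation}
Since $y^2(1-y)\le4/27$, the first expression is at most $0.105/(3-2p)$. This is a convex function of $p$, so
\begin{equation}\label{eq:C1}
C(p)\le0.035+0.032p<0.048\qquad(0\le p\le2/5).
\end{equation}
If $p\ge2/5$, then $y<2/3$, and we use the second expression. It is at most $\frac9{16}\cdot\frac{0.2014}{2.4}$ for $y\le3/5$, and at most $9(0.24)^2\cdot\frac37\cdot0.2129$ for $3/5\le y\le2/3$. Both numbers are smaller than $0.048$. Thus
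\begin{equation}\label{eq:C2}
C(p)\le0.048\qquad(0\le p\le1).
\end{equation}
If $p\ge3/4$, then $y\le3/7$. In this range $25y(1-y)^3\le3-y$. Indeed, the left-hand side is at most $675/256<8/3$ for $y\le1/3$, and at most $200/81<18/7$ for $y\ge1/3$. The third expression in \eqref{eq:Cforms} now gives
\begin{equation}\label{eq:C3}
C(p)\le0.197(1-p)\qquad(3/4\le p\le1).
\end{equation}

We turn to $A$ and $B$. Let $\theta_l=4^{-l}\binom{2l}l$. The power series of $\arcsin x$ and of $(1-x)^{-1/2}$ give $A(p)=\sum_{j\ge0}A_jp^j$ and $B(p)=\sum_{j\ge1}B_jp^j$, where
\[
A_j=\frac12\sum_{l>j}\frac{\theta_l}{2l+1}\Big(\frac34\Big)^l,\qquad B_j=\frac{1-2\theta_{j+1}}4\Big(\frac34\Big)^{j+1}.
\]
All these coefficients are positive. Hence $B\le B(1)=1/4$, which together with \eqref{eq:C2} proves (a). Starting from $A_0=\pi/(3\sqrt3)-1/2$ and subtracting successive terms, we find
\[
A_0=0.10459\ldots,\qquad A_1=0.04209\ldots,\qquad A_2=0.02100\ldots,\qquad A_3=0.01158\ldots.
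\]
In particular $A(p)\ge0.1045+0.042p$. Using \eqref{eq:C1} for $p\le2/5$ and \eqref{eq:C2} for $p\ge2/5$, we obtain (b).

For (c), consider
\[
h(p)=A(p)-0.462B(p)-0.003p^2.
\]
Since $B_2=0.03955\ldots$ and $B_3=0.03584\ldots$, the coefficients of $p^2$ and $p^3$ in $h$ are negative. For $j\ge4$ we have $\theta_{j+1}<1/4$. As $\theta_l$ is decreasing, it follows that
\[
A_j\le\frac1{22}\Big(\frac34\Big)^{j+1}<\frac{0.462}8\Big(\frac34\Big)^{j+1}\le0.462B_j.
\]
So $h$ is concave on $[0,1]$. The closed formulas for $A$ and $B$, and the limit $A(1)=\frac12(1-\frac\pi{3\sqrt3})$, give the following values.
\[
\begin{array}{c|cccc}
p&0&2/5&3/4&1\\ \hline
A(p)&0.10459\ldots&0.12577\ldots&0.15690\ldots&0.19770\ldots\\
B(p)&0&0.02382\ldots&0.08733\ldots&0.25\\
h(p)&>0.1045&>0.1142&>0.1148&>0.0791
\end{array}
\]
On the intervals $[0,2/5]$, $[2/5,3/4]$ and $[3/4,1]$, we bound $0.0725+0.85C$ by an affine function using \eqref{eq:C1}, \eqref{eq:C2} and \eqref{eq:C3}, respectively. The values of these three affine functions at the endpoints of their intervals are at most
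\[
(0.1023,\ 0.1132),\qquad(0.1133,\ 0.1133),\qquad(0.1144,\ 0.0725).
\]
Each value lies below the corresponding value of $h$. By concavity, $h\ge0.0725+0.85C$ on $[0,1]$, and (c) follows.
\end{proof}

\end{document}
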